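\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Rainbow subdivisions of cliques with prescribed path lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
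\maketitle

\begin{abstract}
\noindent
We prove that, for an absolute constant $C$, every properly edge-coloured $n$-vertex graph of average degree $d\ge C\log n\log\log n$ contains a rainbow copy of \emph{every} clique subdivision with at most $d/C$ edges whose paths all have even length at least $C\log n$. The number of edges is optimal up to the value of $C$. In particular, this determines the order of the rainbow Tur\'an number of every such subdivision with at least $\log n\log\log n$ edges. The proof grows all the paths at once in a weighted subgraph satisfying a logarithmic Sobolev inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

An edge-colouring of a graph is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if no colour occurs on it twice. The \emph{rainbow Tur\'an number} $\ex^*(n,F)$ is the largest number of edges in a properly edge-coloured $n$-vertex graph without a rainbow copy of $F$. Its systematic study goes back to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. They observed that the hypercube, coloured by directions, has logarithmic degree and no rainbow cycle. After work in \cite{DLS,Janzer,Tomon,JS,KLLT}, Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} showed that average degree $C\log n\log\log n$ forces a rainbow cycle. Lin \cite{Lin} has recently given a short proof of this.

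The corresponding problem for subdivisions of $K_t$ was first considered by Jiang, Methuku and Yepremyan \cite{JMY}. For fixed $t$, Jiang, Letzter, Methuku and Yepremyan \cite{JLMY} proved that $n(\log n)^{53}$ edges force a rainbow subdivision of $K_t$ with at most $(\log n)^6$ subdividing vertices on each edge. The exponent $53$ was lowered to $6+o(1)$ by Tomon \cite{Tomon} and to $2+o(1)$ by Wang \cite{Wang}. The best bound in the literature is the following.

\begin{theorem}[Kuang, Wang \cite{KW}]\label{thm:KW}
For every $t$ there is a constant $C_t$ such that every properly edge-coloured $n$-vertex graph with average degree at least $C_t\log n\log\log n$ contains a rainbow subdivision of $K_t$ whose paths have length $O_t(\log n\log\log n)$.
\end{theorem}

Another version of \cite{KW} allows $t$ to grow with $n$, and requires average degree $Ct^2\log n(\log\log n)^6$.

These results produce \emph{some} subdivision of $K_t$, so they do not bound $\ex^*(n,F)$ for any particular graph $F$. We show that the paths can be made shorter, and that the length of each of them can be prescribed exactly, with constants that do not depend on $t$.

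\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n,t\ge3$. Let $F$ be obtained from $K_t$ by replacing each edge with a path of even length at least $C\log n$. Then every properly edge-coloured $n$-vertex graph with average degree at least
\[
C\big(e(F)+\log n\log\log n\big)
\]
contains a rainbow copy of $F$.
\end{theorem}

Some parity condition is needed, as the host graph may be bipartite. The term $e(F)$ is also needed, since a disjoint union of cliques of order $|V(F)|-1\ge e(F)/2$ contains no copy of $F$. We thus obtain a tight bound.

\begin{corollary}\label{cor:tight}
If $F$ is as in Theorem~\ref{thm:main} and $\log n\log\log n\le e(F)\le n$, then $\ex^*(n,F)=\Theta(e(F)\,n)$, with absolute implied constants.
\end{corollary}

For example, let $K_t^\ell$ be the \emph{balanced} subdivision of $K_t$ in which all paths have length $\ell$, where $\ell\ge C\log n$ is even and $t^2\ell\le n$. Then $\ex^*(n,K_t^\ell)=\Theta(t^2\ell n)$ for every $t\ge\sqrt{\log\log n}$. For fixed $t$, the order of the average degree in Theorem~\ref{thm:KW} already forces a rainbow balanced subdivision with paths of length $O(\log n)$. We do not remove the factor $\log\log n$ from the degree when $t$ is fixed; see Section~\ref{sec:conc}.

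In uncoloured graphs, Thomassen conjectured that large average degree forces a balanced subdivision of $K_t$. This was proved by Liu and Montgomery \cite{LM}, and the optimal order $t^2$ was obtained in \cite{GHLPW,LTWY}. Subdivisions of logarithmic size were found by Montgomery \cite{Mont}. Theorem~\ref{thm:main} gives a rainbow counterpart of both results. Tomon \cite{Tomon} had found rainbow balanced subdivisions in graphs of polynomial average degree.

Our proof builds on Lin's use \cite{Lin} of the Russo--Margulis formula to follow the set of vertices reached by rainbow paths in a random set of colours. That argument in turn rests on the idea, from \cite{ABSZZ}, of considering both the addition and the deletion of a colour. Meeting in the middle with two complementary random sets of colours is also a standard device here \cite{Wang,ABSZZ,KW}. What we add is a potential that handles many paths at once, and a way to control their lengths.

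Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelims} introduces our expanders. In Section~\ref{sec:reach} we find many short paths to random targets, and in Section~\ref{sec:lengths} we adjust their lengths. Section~\ref{sec:main-proof} contains the proof of Theorem~\ref{thm:main}, in a form that covers subdivisions of other graphs. We end with some questions in Section~\ref{sec:conc}.

Logarithms are natural unless a base is shown, and all constants implicit in $O(\cdot)$ are absolute.

\section{Overview of the proof}\label{sec:overview}

We first find a probability distribution $\pi$ on the vertices that satisfies a logarithmic Sobolev inequality with constant $K=\Omega(d/\log n)$, where $d$ is the average degree. The branch vertices will be among the heaviest vertices. Colours and vertices are both treated as resources. Given a random set of resources, we try to join $N$ roots to $N$ independent $\pi$-random targets by disjoint paths whose union is rainbow.

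For one path, raising the density of the random set by $O(1/K)$ halves the entropy deficit of the reachable set, so about $\log\log n$ such steps are needed. Treating the paths in turn would require $K\ge N\log\log n$. We instead start each path one step after the previous one, so that $O(N+\log\log n)$ steps suffice. The paths that are in progress compete for resources. We give them geometrically decreasing weights in a single potential, and show that the influence of a resource on this potential pays for its effect on all of the paths together. A small charge on each edge keeps most paths of length $O(\log n)$.

Next we lengthen the paths two edges at a time, by moving a target to a neighbour and back. A single path cannot follow this move, since it would repeat an edge. However, the Russo--Margulis formula shows that the system can usually be rerouted so as to free the resources needed for each of the two steps.

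Finally, we take one system in a random half of the resources and another in the complementary half, and couple their targets one pair at a time. A small proportion of the paths in each system is missing. Paths with the same root are interchangeable, so a failed attempt can be repeated, and a branch vertex that runs out of paths is moved elsewhere.

\section{Preliminaries}\label{sec:prelims}

For a probability distribution $\mu$ and a measure $\nu$ on a finite set, write $\HH(\mu)=\sum_u\mu_u\log(1/\mu_u)$ and $\KL(\mu\|\nu)=\sum_u\mu_u\log(\mu_u/\nu_u)$. We use the chain rule for $\KL$, and the following standard inequalities for two probability distributions, the second of which is Pinsker's.
\begin{equation}\label{eq:pinsker}
\sum_u(\sqrt{\mu_u}-\sqrt{\nu_u})^2\le\KL(\mu\|\nu),\qquad \TV(\mu,\nu)\le\sqrt{\KL(\mu\|\nu)/2}.
\end{equation}

\begin{lemma}[Marton \cite{Marton}]\label{lem:marton}
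Let $\rho$ and $\mu$ be probability distributions on $\Omega$ and $\Omega^N$, respectively, where $\Omega$ is finite. Then $\mu$ and $\rho^N$ have a coupling in which the expected number of differing coordinates is at most $\sqrt{N\KL(\mu\|\rho^N)/2}$.
\end{lemma}

A \emph{$q$-random} subset $R$ of a finite set $\RR$ contains each element independently with probability $q$. For a real function $\Psi$ on the subsets of $\RR$, the Russo--Margulis formula states that
\begin{equation}\label{eq:russo}
\frac{d}{dq}\E\Psi(R)=\sum_{r\in\RR}\E\big[\Psi(R\cup\{r\})-\Psi(R\setminus\{r\})\big].
\end{equation}

\begin{observation}\label{obs:change}
Let $R$ be $q$-random with $\frac18\le q\le\frac12$. Let $R^\circ$ be a random set that agrees with $R$ outside a fixed set $T$ of size at most three. Then $\E\Psi(R^\circ)\le8^3\,\E\Psi(R)$ for every $\Psi\ge0$.
\end{observation}

\begin{proof}
We have $\E\Psi(R^\circ)\le\sum_{T'\subseteq T}\E\Psi((R\setminus T)\cup T')$, and each event $R\cap T=T'$ has probability at least $8^{-3}$.
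\end{proof}

For a probability distribution $\pi$ and a function $f\ge0$ with mean $\bar f=\sum_u\pi_uf_u$, let $\Ent_\pi(f)=\sum_u\pi_uf_u\log f_u-\bar f\log\bar f$.

\begin{definition}\label{def:expander}
Let $K>0$ and $\lam\ge2$. A \emph{$(K,\lam)$-expander} is a graph on a set $V$ of at most $e^\lam$ vertices, together with a positive probability distribution $\pi$ on $V$ and numbers $p_{uv}\ge0$, indexed by the ordered pairs of adjacent vertices, such that
\begin{enumerate}
\item[(E1)] $\pi_up_{uv}\le\min\{\pi_u,\pi_v\}$ for all adjacent $u,v$;
\item[(E2)] $\sum_vp_{uv}=K(\lam+\log(1/\pi_u))$ for all $u$;
\item[(E3)] $K\Ent_\pi(f)\le4\sum_{u,v}\pi_up_{uv}(\sqrt{f_u}-\sqrt{f_v})_+^2$ for all $f:V\to[0,\infty)$.
\end{enumerate}
\end{definition}

The next lemma is a weighted form of the familiar step of passing to a subgraph that maximises the ratio of the average degree to the logarithm of the order; see \cite{Wang,KW,Lin}.

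\begin{lemma}\label{lem:expander}
Let $n\ge8$ and $\lam=\log n$. Every $n$-vertex graph $G$ with average degree $d>0$ contains a $(K,\lam)$-expander with $K\ge d/(8\lam)$.
\end{lemma}

\begin{proof}
For a probability distribution $\sigma$ on $V(G)$, let $\mathcal E(\sigma)=\sum_{uv\in E(G)}\frac{\sigma_u\sigma_v}{\sigma_u+\sigma_v}$, with $0/0=0$. Let $\pi$ maximise the continuous function $\mathcal E(\sigma)/(\lam+\HH(\sigma))$, and let $K$ be the maximum. The uniform distribution shows that $K\ge d/(8\lam)$. Let $V$ be the support of $\pi$, and for adjacent $u,v\in V$ put $p_{uv}=\pi_v^2/(\pi_u+\pi_v)^2$. Then (E1) holds.

Among distributions on $V$, the function $\mathcal E(\sigma)-K(\lam+\HH(\sigma))$ attains its maximum, zero, at the interior point $\pi$. Differentiating, we see that $\sum_vp_{uv}-K\log(1/\pi_u)$ is the same for all $u\in V$. Its mean under $\pi$ is $\mathcal E(\pi)-K\HH(\pi)=K\lam$, which gives (E2).

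For (E3) we may assume that $\bar f=1$. Put $\sigma_u=\pi_uf_u$. By (E2) and the choice of $K$,
\begin{align*}
K\Ent_\pi(f)&=\sum_{u,v}\sigma_up_{uv}-K(\lam+\HH(\sigma))\\
&\le\sum_{u,v}\sigma_up_{uv}-\mathcal E(\sigma)
=\sum_{uv\in E(G[V])}\frac{\pi_u^2\pi_v^2(f_u-f_v)^2}{(\pi_u+\pi_v)^2(\pi_uf_u+\pi_vf_v)}.
\end{align*}
If $f_u>f_v$, the last summand is at most $\pi_up_{uv}(f_u-f_v)^2/f_u\le4\pi_up_{uv}(\sqrt{f_u}-\sqrt{f_v})^2$.
\end{proof}

We now fix notation for Sections~\ref{sec:reach} and~\ref{sec:lengths}. Consider a properly edge-coloured $(K,\lam)$-expander, write $\Gamma(u)$ for the neighbourhood of $u$, and put $D=K\lam$. By (E1) and (E2),
\begin{equation}\label{eq:degree}
p_{uv}\le1,\qquad\sum_{v\in\Gamma(u)}\min\{\pi_u,\pi_v\}\ge D\pi_u,\qquad\pi_u\le1/D.
\end{equation}
Let $N\le D/4$ be a positive integer, let $S$ consist of $2N$ vertices of largest weight, and let $\beta=\min_{x\in S}\pi_x$. We have $\pi(S)\le\frac12$ and $\pi_v\le\beta$ for $v\notin S$. With \eqref{eq:degree}, this gives
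\begin{equation}\label{eq:roots}
\tfrac12e^{-\lam}\le\beta\le1/D,\qquad \pi(\Gamma(x)\setminus S)\ge(D-2N)\pi_x\ge D\beta/2\quad\text{for }x\in S.
\end{equation}
Fix \emph{roots} $x_1,\dots,x_N\in S$, not necessarily distinct. Let $\RR$, the set of \emph{resources}, be the disjoint union of $V$ and the set of colours. Let $\Omega=V\cup\{*\}$, where the symbol $*$ will mark a missing path.

\begin{definition}
Let $R\subseteq\RR$ and $y\in\Omega^N$. An \emph{$R$-routing of $y$} consists of a path $P_j$ of positive length from $x_j$ to $y_j$ for each $j$ with $y_j\ne*$, such that
\begin{itemize}
\item the paths $P_j-x_j$ are pairwise vertex-disjoint and avoid $S$;
\item the union of the paths is rainbow;
\item all colours and all internal vertices of the paths lie in $R$.
\end{itemize}
\end{definition}

The ends $y_j$ need not lie in $R$. The following is immediate from the definition.

\begin{observation}\label{obs:extend}
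Let $uv$ be an edge of colour $c$, and consider an $(R\setminus\{c,v\})$-routing of $y$, where $v\notin S$ and $v$ is not a coordinate of $y$. Let $y'$ be obtained from $y$ by changing $y_j$ to $v$. If $y_j=u$, then appending $uv$ to $P_j$ gives an $(R\cup\{c,u\})$-routing of $y'$. If $y_j=*$ and $u=x_j$, then adding the path $uv$ gives an $(R\cup\{c\})$-routing of $y'$.
\end{observation}

Let $\II=(I_1,\dots,I_N)$ be a sequence of sets of positive integers, and let $y\in V^N$. Consider the $R$-routings of vectors obtained from $y$ by changing some coordinates to $*$, in which each path $P_j$ has length in $I_j$. We write $g_\II(R,y)$ for the largest number of paths in such a routing. This is non-decreasing in $R$ and in each $I_j$.

\section{Short paths to random targets}\label{sec:reach}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:reach}
For every $\delta>0$ there is $C\ge1$ such that the following holds. Suppose that $K\ge C(N+\log\lam)$ and that $I_j=\{1,\dots,\lfloor C\lam\rfloor\}$ for all $j$. Let $R$ be $\frac14$-random and let $Y\sim\pi^N$ be independent of $R$. Then $\E g_\II(R,Y)\ge(1-\delta)N$.
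\end{lemma}

Let $\eps\in(0,1)$ be small in terms of $\delta$, and assume that $K\ge C_0\eps^{-2}(N+\log\lam)$ for a large absolute constant $C_0$. Put
\[
b=\eps/\lam,\qquad\tau=\eps D\beta.
\]
By \eqref{eq:roots}, we have $e^{-\lam}\le\tau\le\eps$. Define a measure $\nu$ on $\Omega$ by $\nu_*=\tau$ and $\nu_u=\pi_u$ for $u\in V$.

We use a time parameter $s\in[0,s_1]$, where $s_1=N+\log_2(1/b)$. At time $s$, put
\[
q=\tfrac18(1+s/s_1),\qquad w_j=\min\{1,2^{s-j}b\}\quad\text{for }j\in[N].
\]
Call $j$ \emph{active} if $w_j<1$. If $j<N$ is active, then so is $j+1$, and $w_{j+1}=w_j/2$. Expectations $\E$ without a superscript refer to a $q$-random set $R\subseteq\RR$.

For $y\in\Omega^N$, let $\Phi_N^R(y)$ be $b$ times the least number of edges in an $R$-routing of $y$, or $\infty$ if there is none. For $j=N,\dots,1$ and $y\in\Omega^{j-1}$, define
\[
\Phi^R_{j-1}(y)=-w_j\log\sum_{u\in\Omega}\nu_u\exp\big(-\Phi^R_j(y,u)/w_j\big).
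\]
The number $\Phi_0^R$ is our potential. By induction, $\Phi_j^R(y)$ does not increase if $R$ is enlarged or if a coordinate of $y$ is changed to $*$. It is finite exactly when $(y,*,\dots,*)$ has an $R$-routing. In particular, $\Phi_0^R$ is finite.

The conditional probabilities
\[
\mu^R(u\mid y)=\nu_u\exp\big((\Phi^R_{j-1}(y)-\Phi^R_j(y,u))/w_j\big)\qquad(y\in\Omega^{j-1},\ u\in\Omega)
\]
define a probability distribution $\mu^R$ on $\Omega^N$. For $y\in\Omega^j$, we write $\mu^R(y)$ for the probability that the first $j$ coordinates form $y$. It is positive exactly when $\Phi^R_j(y)<\infty$. The purpose of the weight on $*$ is the bound
\begin{equation}\label{eq:atoms}
\frac{\mu^R(u\mid y)}{\nu_u}\le\frac{\mu^R(*\mid y)}{\nu_*}\le\frac1\tau\le e^{\lam}.
\end{equation}
Differentiating the recursion gives
\begin{equation}\label{eq:deficit}
\frac{\partial\Phi_0^R}{\partial w_j}=M_j^R,\qquad\text{where}\quad M_j^R=\sum_{y\in\Omega^{j-1}}\mu^R(y)\KL\big(\mu^R(\cdot\mid y)\,\|\,\nu\big).
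\end{equation}
Our aim is to bound this derivative in terms of the influences of the resources on $\Phi_0^R$.

For $y\in\Omega^{j-1}$ and $u\in\Omega$, put $A^R(y,u)=\sqrt{\mu^R(y,u)/\nu_u}$. If $\mu^R(y)>0$, then
\[
A^R(y,u)=\kappa^R(y)\,e^{-\Phi_j^R(y,u)/(2w_j)},\qquad\text{where}\quad\kappa^R(y)=\sqrt{\mu^R(y)}\,e^{\Phi^R_{j-1}(y)/(2w_j)}.
\]
Given a resource $r$, let the superscripts $+$ and $-$ stand for $R\cup\{r\}$ and $R\setminus\{r\}$. We measure the effect of $r$ on the $j$th path by
\begin{gather*}
U_r^R(y,u)=|A^+(y,u)-A^-(y,u)|,\qquad W_r^R(y,u)=A^-(y,u)\Big(1-\frac{\kappa^+(y)}{\kappa^-(y)}\Big)_+,\\
T_{j,r}^R=\sum_{y\in\Omega^{j-1}}\sum_{u\in\Omega}\nu_u\big(U_r^R(y,u)^2+W_r^R(y,u)^2\big),
\end{gather*}
where $W_r^R(y,u)=0$ if $A^-(y,u)=0$. The key point of the next lemma is that its bound does not grow with the number of active indices.

\begin{lemma}\label{lem:resource}
For all $R$ and $r$, we have $\sum_{j\ \mathrm{active}}w_jT^R_{j,r}\le10(\Phi_0^--\Phi_0^+)$.
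\end{lemma}

\begin{proof}
View $\gamma_j=\Phi_j^--\Phi_j^+\ge0$ as a random variable under $\mu^-$, and write $\E^-$ for the corresponding expectation. By the definition of $\mu^\pm$, whenever $y\in\Omega^{j-1}$ and $\mu^-(y)>0$,
\begin{equation}\label{eq:super}
\gamma_{j-1}(y)=\E^-[\gamma_j\mid y]+w_j\KL\big(\mu^-(\cdot\mid y)\,\|\,\mu^+(\cdot\mid y)\big).
\end{equation}
Let $\alpha_j\ge0$ be the mean of the last divergence under $\mu^-$. Then $\sum_jw_j\alpha_j\le\gamma_0$. By \eqref{eq:pinsker} and the chain rule, $\sum_{y\in\Omega^{j-1},u}\nu_uU_r^R(y,u)^2\le\alpha_1+\dots+\alpha_j$. The active indices $j\ge i$ have total weight at most $2w_i$, so
\begin{equation}\label{eq:U}
\sum_{j\text{ active}}w_j\sum_{y\in\Omega^{j-1},u}\nu_uU_r^R(y,u)^2\le2\gamma_0.
\end{equation}

Put $\theta_j=1-e^{-\gamma_j/w_j}$. If $j<N$ is active, then \eqref{eq:super} and Jensen's inequality give
\[
\E^-\theta_{j+1}\le\E^-\big[1-e^{-2\gamma_j/w_j}\big]=2\,\E^-\theta_j-\E^-\theta_j^2 .
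\]
That is, $w_j\E^-\theta_j^2\le2w_j\E^-\theta_j-2w_{j+1}\E^-\theta_{j+1}$. Also, $w_N\E^-\theta_N^2\le2w_N\E^-\theta_N$. If $i$ is the first active index, summing gives
\begin{equation}\label{eq:theta}
\sum_{j\text{ active}}w_j\E^-\theta_j^2\le2w_i\E^-\theta_i\le2\,\E^-\gamma_i\le2\gamma_0.
\end{equation}
Finally, wherever $A^->0$ we have $W_r^R=(A^--e^{-\gamma_j/(2w_j)}A^+)_+\le\theta_jA^-+U_r^R$. The lemma follows by squaring and applying \eqref{eq:U} and \eqref{eq:theta}.
\end{proof}

We next compare the values of $A^R$ at the two ends of an edge. For $v\in V\setminus S$, put $p_{*v}=\pi_v/\beta\le1$. By \eqref{eq:roots}, we can fix sets $L_j\subseteq\Gamma(x_j)\setminus S$ with $D/2\le\sum_{v\in L_j}p_{*v}\le D$. An \emph{$R$-move} at $y\in\Omega^{j-1}$ is a pair $(u,v)$ such that $v\in V\setminus S$ is not a coordinate of $y$, and either
\begin{itemize}
\item $u\in\Gamma(v)\setminus S$, or
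\item $u=*$, $v\in L_j$, and the colour of $x_jv$ lies in $R$.
\end{itemize}
The \emph{colour} of the move is that of $uv$ or of $x_jv$, respectively.

\begin{lemma}\label{lem:move}
Let $j$ be active, and let $(u,v)$ be an $R$-move at $y\in\Omega^{j-1}$ of colour $c$. Put $R'=R\setminus\{c,v\}$. Put $R''=R\cup\{c,u\}$ if $u\ne*$, and $R''=R$ otherwise. Then $\Phi_j^{R''}(y,v)\le\Phi_j^{R'}(y,u)+2b$.
\end{lemma}

\begin{proof}
We show, for $i=N,\dots,j$ and all $z\in(\Omega\setminus\{v\})^{i-j}$, that
\[
\Phi_i^{R''}(y,v,z)\le\Phi_i^{R'}(y,u,z)+b+b(w_{i+1}+\dots+w_N).
\]
For $i=N$ this is Observation~\ref{obs:extend}. To pass from $i$ to $i-1$, we may assume that $\Phi^{R'}_{i-1}(y,u,z)$ is finite. By \eqref{eq:atoms}, the term indexed by $v$ forms a proportion of at most $\beta/\tau=1/(\eps D)\le b/2$ of the sum that defines it. The induction hypothesis applies to all the other terms, and omitting this one costs at most $-w_i\log(1-b/2)\le bw_i$. The case $i=j$ proves the lemma, as $w_{j+1}+\dots+w_N\le1$.
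\end{proof}

Put $\eta_j=\min\{1,b/w_j\}$, and define
\[
Q_j^R=\sum_{y\in\Omega^{j-1}}\ \sum_{R\text{-moves }(u,v)\text{ at }y}\nu_up_{uv}\big(A^R(y,u)-A^R(y,v)\big)_+^2.
\]

\begin{lemma}\label{lem:energy}
If $j$ is active, then $\E Q_j^R=O\big(\eps^{-1}\sum_{r\in\RR}\E T_{j,r}^R+D\eta_j^2\big)$.
\end{lemma}

\begin{proof}
Consider an $R$-move $(u,v)$ at $y$, with $c,R',R''$ as in Lemma~\ref{lem:move}. We suppress the argument $y$. Let $R'=R_0\subset\dots\subset R_k=R''$, where $R_i=R_{i-1}\cup\{r_i\}$ and the $r_i$ are distinct resources among $c,u,v$. We claim that
\begin{equation}\label{eq:middle}
A^{R'}(u)-A^{R''}(v)\le\eta_jA^{R'}(u)+\sum_{i=1}^kW_{r_i}^{R_i}(u).
\end{equation}
This is clear if $A^{R'}(u)=0$. Otherwise all the $\kappa^{R_i}$ are defined. With $a=e^{-\Phi_j^{R'}(u)/(2w_j)}$, Lemma~\ref{lem:move} gives
\[
A^{R'}(u)-A^{R''}(v)\le a\big(\kappa^{R'}-e^{-b/w_j}\kappa^{R''}\big)\le\eta_jA^{R'}(u)+\sum_{i=1}^ka\big(\kappa^{R_{i-1}}-\kappa^{R_i}\big)_+.
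\]
Since $R'\subseteq R_{i-1}$, we have $a\kappa^{R_{i-1}}\le A^{R_{i-1}}(u)$, and \eqref{eq:middle} follows.

Now pass from $A^R(u)$ to $A^{R'}(u)$, and from $A^{R''}(v)$ to $A^R(v)$, one resource at a time. We obtain
\begin{align*}
\big(A^R(u)-A^R(v)\big)_+\le{}&\eta_jA^\circ(u)+\sum_{r\in\{c,v\}}\big(U_r^\circ(u)+W_r^\circ(u)\big)\\
&+\one_{u\ne*}\big(U_c^\circ(v)+U_u^\circ(v)+W_u^\circ(u)\big),
\end{align*}
where each $\circ$ stands for some set that agrees with $R$ outside $\{c,u,v\}$. Square this, apply the Cauchy--Schwarz inequality and take expectations. By Observation~\ref{obs:change}, each $\circ$ can then be replaced by $R$ at the cost of a constant factor. It remains to sum the squared terms, with weights $\nu_up_{uv}$, over all $y$ and all $\RR$-moves $(u,v)$ at $y$. There are four types of term.

\begin{itemize}
\item The terms $U_r^R(u)^2$ and $W_r^R(u)^2$ with $r\in\{c,v\}$. As the colouring is proper, $u$ and $r$ determine the move. Its weight is at most $\nu_u$, so these terms sum to at most $\sum_rT^R_{j,r}$.

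\item The terms $U_r^R(v)^2$ with $r\in\{c,u\}$ and $u\ne*$. Here $v$ and $r$ determine the move, whose weight is at most $\nu_v$ by (E1). The same bound holds.

\item The terms $W_u^R(u)^2$ with $u\in V\setminus S$. The function $x(\lam+\log(1/x))$ increases on $(0,1]$. So (E2) and \eqref{eq:roots} bound the total weight of the moves from $u$ by $3D\beta=3\nu_*/\eps$. By \eqref{eq:atoms}, $W^R_u(u)\le W^R_u(*)$. Hence these terms sum to at most $3\eps^{-1}\sum_rT^R_{j,r}$.

\item The terms $\eta_j^2A^R(u)^2$. By \eqref{eq:atoms}, $\log(1/\pi_u)\le\lam+\log(1/\mu^R(u\mid y))$. With (E2), this gives
\[
\sum_{u\in\Omega}\mu^R(u\mid y)\sum_vp_{uv}\le2D+K\,\HH(\mu^R(\cdot\mid y))\le4D,
\]
where $v$ ranges over $L_j$ when $u=*$. So these terms sum to at most $4D\eta_j^2$.\qedhere
\end{itemize}
\end{proof}

The logarithmic Sobolev inequality (E3) now connects $Q_j^R$ with \eqref{eq:deficit}.

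\begin{lemma}\label{lem:entropy}
For every $j$, we have $\E M_j^R\le O\big(K^{-1}\E Q_j^R+\eps\big)$.
\end{lemma}

\begin{proof}
Fix $R$ and $y\in\Omega^{j-1}$ with $\mu^R(y)>0$, and put $f_u=\mu^R(u\mid y)/\nu_u$. Let $Q(y)$ be the sum of $\nu_up_{uv}(\sqrt{f_u}-\sqrt{f_v})_+^2$ over the $R$-moves at $y$, so that $Q_j^R=\sum_y\mu^R(y)Q(y)$. Since $\bar f=\sum_{u\in V}\pi_uf_u\le1$,
\[
\KL\big(\mu^R(\cdot\mid y)\,\|\,\nu\big)\le\Ent_\pi(f)+\tau f_*\log f_*.
\]
The function $f$ vanishes on $S$, and at most $3N$ vertices lie in $S$ or occur in $y$. Thus (E3) and $p_{uv}\le1$ give
\begin{equation}\label{eq:ent}
\Ent_\pi(f)\le\big(4Q(y)+12N\big)/K=O\big(Q(y)/K+\eps\big).
\end{equation}

It remains to bound $\tau f_*\log f_*$, which is always at most $\lam$. Let $X$ be the sum of $p_{*v}$ over those $v\in L_j$ for which the colour of $x_jv$ lies in $R$. These colours are distinct, so $\operatorname{Var}X\le\E X$, and $\E X\ge D/16$. By Chebyshev's inequality, the event $X<D/32$ has probability at most $64/D$. It therefore contributes at most $64\lam/D=O(\eps)$ to the expectation.

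Suppose that $X\ge D/32$. If $f_*\le100$, then $\tau f_*\log f_*\le O(\eps)$, so suppose also that $f_*>100$. The numbers $p_{*v}$, over the $R$-moves $(*,v)$ at $y$, sum to at least $D/32-N\ge D/50$. If the moves with $f_v<f_*/4$ account for at least $D/100$ of this sum, then
\[
Q(y)\ge\tau f_*D/400\ge K\tau f_*(\log f_*)/400.
\]
Otherwise, the vertices with $f_v\ge f_*/4$ have $\pi$-measure at least $D\beta/100\ge\tau/100$. All terms in $\Ent_\pi(f)=\sum_v\pi_v(f_v\log(f_v/\bar f)-f_v+\bar f)$ are non-negative, so
\[
\Ent_\pi(f)\ge\frac{\tau}{100}\cdot\frac{f_*}4\Big(\log\frac{f_*}4-1\Big)\ge\frac{\tau f_*\log f_*}{1000}.
\]
In both cases $\tau f_*\log f_*=O(Q(y)/K+\eps)$, using \eqref{eq:ent}. Averaging over $y$ and $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Let $\phi(s)=\E\Phi_0^R$, a continuous and piecewise smooth function. Since $\Phi^R_{j-1}(y)\le\Phi_j^R(y,*)+w_j\lam$, we have $\phi(0)\le b\lam=\eps$. Put $J=\sum_{r}\E\big[\Phi_0^{R\setminus\{r\}}-\Phi_0^{R\cup\{r\}}\big]\ge0$. By \eqref{eq:russo}, \eqref{eq:deficit} and Lemmas~\ref{lem:entropy}, \ref{lem:energy} and~\ref{lem:resource}, for all but finitely many $s$,
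\begin{align*}
\phi'(s)&=(\log2)\sum_{j\text{ active}}w_j\,\E M_j^R-\frac J{8s_1}\\
&\le\Big(\frac{O(1)}{\eps K}-\frac1{8s_1}\Big)J+O(1)\sum_{j\text{ active}}w_j(\eps+\lam\eta_j^2).
\end{align*}
The coefficient of $J$ is negative if $C_0$ is large, because $s_1=O(\eps^{-1}(N+\log\lam))$. While $j$ is active we have $dw_j=(\log2)\,w_j\,ds$, and
\[
\int_0^1\big(\eps+\lam\min\{1,b/w\}^2\big)\,dw\le\eps+2\lam b=3\eps.
\]
Hence $\phi(s_1)\le O(\eps N)$.

At time $s_1$ we have $q=\frac14$, and all weights equal $1$. So $\mu^R(y)=\nu^N(y)\exp(\Phi^R_0-\Phi^R_N(y))$ for $y\in\Omega^N$. Writing $\rho=\nu/(1+\tau)$, we get
\[
\KL(\mu^R\|\rho^N)+\sum_{y\in\Omega^N}\mu^R(y)\Phi_N^R(y)=\Phi_0^R+N\log(1+\tau).
\]
Both terms on the left are non-negative, so both have expectation $O(\eps N)$.

Given $R$, couple $Y'\sim\mu^R$ with a sample from $\rho^N$ using Lemma~\ref{lem:marton}. In the latter, replace each $*$ by an independent sample from $\pi$. This gives $Y\sim\pi^N$, independent of $R$, which on average differs from $Y'$ in $O(\sqrt\eps N)$ coordinates. A shortest $R$-routing of $Y'$ has $O(\eps N/b)=O(\lam N)$ edges on average, so the expected number of its paths that are longer than $\lam/\eps$ is $O(\eps N)$. Delete these paths, and those with $Y'_j\ne Y_j$. For $C=C_0\eps^{-2}$, this shows that $\E g_\II(R,Y)\ge(1-O(\sqrt\eps))N\ge(1-\delta)N$.
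\end{proof}

\section{Adjusting the lengths}\label{sec:lengths}

We now prescribe the length of each path, up to the choice between two consecutive values that parity requires.

\begin{lemma}\label{lem:exact}
For every $\delta>0$ there is $C\ge1$ such that the following holds. Let $k_1,\dots,k_N$ be integers in $[C\lam,k]$, let $I_j=\{k_j-1,k_j\}$, and suppose that $D\ge C(Nk+\lam\log\lam)$. Let $R$ be $\frac12$-random and let $Y\sim\pi^N$ be independent of $R$. Then $\E g_\II(R,Y)\ge(1-\delta)N$.
\end{lemma}

\begin{proof}
For any sequence $\II$, let $\bar g(\II)$ be the average of $\E g_\II(R,Y)$ over $q\in[\frac14,\frac12]$, where $R$ is $q$-random. Start with $I_j=\{1,\dots,k_j\}$ for all $j$. By Lemma~\ref{lem:reach} and monotonicity, $\bar g(\II)\ge(1-\delta/2)N$ if $C$ is large.

We claim that if $i,i+2\in I_j$, then deleting $i$ from $I_j$ lowers $\bar g(\II)$ by $O(N/D)$. This suffices. Indeed, deleting $1,\dots,k_j-2$ in turn from each $I_j$ then costs $O(N^2k/D)\le\delta N/2$ in total, and the expectation at $q=\frac12$ is at least $\bar g(\II)$.

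To prove the claim, condition on all coordinates of $Y$ except $Y_j$. Let $B$ consist of these vertices and those of $S$, so $|B|\le3N$. Write $h_a(R,u)$ for the value of $g_\II(R,Y)$ when $I_j$ is replaced by $\{a\}$ and $Y_j=u$. If $g$ and $g'$ are the values before and after the deletion, then $g=\max\{g',h_i\}$ and $g'\ge h_{i+2}$. Hence $g-g'\le(h_i-h_{i+2})_+$.

For an edge $uv$ of colour $c$ and any $a\ge1$, we have
\[
h_{a+1}(R\cup\{c,u\},v)\ge h_a(R\setminus\{c,v\},u)-\one_{v\in B}.
\]
To see this, take a routing that attains $h_a(R\setminus\{c,v\},u)$. If it has a $j$th path, extend that path by Observation~\ref{obs:extend} when $v\notin B$, and delete it when $v\in B$. It follows that
\begin{align*}
\big(h_a(R,u)-h_{a+1}(R,v)\big)_+\le{}&\big[h_a(R,u)-h_a(R\setminus\{c,v\},u)\big]\\
&+\big[h_{a+1}(R\cup\{c,u\},v)-h_{a+1}(R,v)\big]+\one_{v\in B}.
\end{align*}
Split each bracket into two changes of a single resource, take expectations and apply Observation~\ref{obs:change}. Then sum over ordered adjacent pairs with weights $\omega_{uv}=\min\{\pi_u,\pi_v\}$. In each term, the target vertex and the changed resource determine the edge. With $\psi_a(q)=\sum_u\pi_u\E h_a(R,u)$, formula \eqref{eq:russo} therefore gives
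\[
\sum_{u,v}\omega_{uv}\,\E\big(h_a(R,u)-h_{a+1}(R,v)\big)_+\le O\big(\psi_a'(q)+\psi_{a+1}'(q)\big)+3N.
\]
As $0\le\psi_a,\psi_{a+1}\le N$, the average of the right-hand side over $q\in[\frac14,\frac12]$ is $O(N)$. Finally, by \eqref{eq:degree},
\begin{align*}
&D\sum_u\pi_u\big(h_i(R,u)-h_{i+2}(R,u)\big)_+\\
&\qquad\le\sum_{u,v}\omega_{uv}\Big[\big(h_i(R,u)-h_{i+1}(R,v)\big)_++\big(h_{i+1}(R,v)-h_{i+2}(R,u)\big)_+\Big].
\end{align*}
Since $\omega$ is symmetric, the cases $a=i$ and $a=i+1$ prove the claim.
\end{proof}

\section{Rainbow subdivisions in expanders}\label{sec:main-proof}

We prove the following more general result. It implies Theorem~\ref{thm:main}, because for $H=K_t$ and $\Delta=t-1$ we have $t\Delta\log n\le2e(F)$. For the same reason, Theorem~\ref{thm:main} holds with any regular graph of degree at least two in place of $K_t$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all $n\ge3$ and $t,\Delta\ge2$. Let $H$ be a graph with $t$ vertices and maximum degree at most $\Delta$, and let $F$ be obtained from $H$ by replacing each edge with a path of even length at least $C\log n$. Then every properly edge-coloured $n$-vertex graph $G$ with average degree
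\[
d\ge C\big(e(F)+t\Delta\log n+\log n\log\log n\big)
\]
contains a rainbow copy of $F$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac14)$ so small that $\delta'=2\delta\log(1/\delta)+2\delta$ satisfies $\sqrt{2\delta'}\le1/1400$. Let $C_1$ be given by Lemma~\ref{lem:exact} for this $\delta$, and let $C$ be large in terms of $C_1$. As $n>d$, we have $n\ge8$. Put $\lam=\log n$. Apply Lemma~\ref{lem:expander} to a spanning bipartite subgraph of $G$ with at least half of the edges. This gives a bipartite $(K,\lam)$-expander with $D=K\lam\ge d/16$.

Let $\ell\in[4C_1\lam,8C_1\lam]$ be a multiple of four. Every even integer that is at least $\ell$ is a sum of even integers in $[\ell,2\ell]$. So there is a subdivision $H'$ of $H$ from which $F$ is obtained by replacing each edge $e$ with a path of even length $\ell_e\in[\ell,2\ell]$. Give the vertices of $H$ \emph{size} $\Delta$ and the other vertices of $H'$ size $2$, and let $2h$ be the sum of all sizes. Then
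\[
\max\{\Delta,e(H')\}\le h\le e(F)/\ell+t\Delta/2.
\]

For each $a\in\{2,\Delta\}$ we use a \emph{pool} of $\lceil6h/a\rceil$ \emph{terminals of size $a$}, each of which occurs $100a$ times in the list of roots $x_1,\dots,x_N$. Thus $N\le1400h$, and $D\ge C_1(2\ell N+\lam\log\lam)$ by the choice of $C$. The set $S$ from Section~\ref{sec:prelims} has $2N$ vertices, so we can choose the terminals to be distinct vertices of $S$ on the same side of the bipartition.

\medskip\noindent\textbf{Two random routings.}
Let $\Lambda=\{\ell/4+1,\dots,2\ell\}$ and $\Sigma=V\times\Lambda$. Let $\sigma$ be the product of $\pi$ and the uniform distribution on $\Lambda$. Sample $(Y_j,k_j)_{j\in[N]}$ from $\sigma^N$, and put $I_j=\{k_j-1,k_j\}$. The complement of a $\frac12$-random set is $\frac12$-random. So Lemma~\ref{lem:exact} yields a fixed partition $\RR=R_1\cup R_2$ with
\[
\E g_\II(R_i,Y)\ge(1-2\delta)N\qquad\text{for }i=1,2.
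\]
For each outcome, choose a routing that attains $g_\II(R_i,Y)$, and replace $(Y_j,k_j)$ by $*$ whenever its $j$th path is missing. Let $\mu_i$ be the distribution of the resulting vector in $(\Sigma\cup\{*\})^N$.

Let $\rho$ be the distribution that gives mass $\delta$ to $*$ and equals $(1-\delta)\sigma$ on $\Sigma$. We have $\mu_i(z)\le\prod_{j:z_j\ne*}\sigma(z_j)$ for every $z$, and hence
\begin{equation}\label{eq:close}
\KL(\mu_i\|\rho^N)\le2\delta N\log\frac1\delta+N\log\frac1{1-\delta}\le\delta'N.
\end{equation}

\medskip\noindent\textbf{Matching their ends.}
We reveal coordinates of two vectors $z^1\sim\mu_1$ and $z^2\sim\mu_2$. Meanwhile we maintain a placement of the vertices of $H'$ at distinct terminals of the corresponding sizes, and a set of \emph{linked} edges of $H'$. Initially the placement is arbitrary and no edge is linked.

While some edge $e$ is not linked, we make an \emph{attempt} on it. Let its ends be placed at $x$ and $x'$. Choose an unrevealed coordinate of $z^1$ with root $x$, and one of $z^2$ with root $x'$. Let $\rho_i$ be the distribution of the chosen coordinate of $z^i$ under $\mu_i$, conditioned on the revealed coordinates of $z^i$. The attempt \emph{succeeds}, and $e$ becomes linked, if the two values have the form
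\[
(y,k)\quad\text{and}\quad(y,\ell_e+1-k).
\]
We draw them from a coupling of $\rho_1$ and $\rho_2$ that maximises the probability of success.

Once a terminal of size $a$ has taken part in $100a$ attempts, it is \emph{retired}. The vertex placed there is moved to a previously unused terminal of size $a$, and the at most $a$ edges at this vertex cease to be linked. If there is no such terminal, the process \emph{aborts}. In particular, the coordinates required for an attempt always exist, and the total number $Z$ of attempts is at most $N$.

If $\ell/4<k\le3\ell/4$, then both $k$ and $\ell_e+1-k$ lie in $\Lambda$. So two samples from $\rho$ can be coupled to succeed with probability at least $\frac27(1-\delta)\ge\frac15$. Given the past, an attempt therefore succeeds with probability at least
\[
\tfrac15-\TV(\rho_1,\rho)-\TV(\rho_2,\rho).
\]
Consider the divergence of the conditional distribution of the unrevealed part of $z^i$ from the corresponding power of $\rho$. It is non-negative, and by the chain rule its expected decrease in an attempt is $\KL(\rho_i\|\rho)$. By \eqref{eq:close}, the expected sum of $\KL(\rho_i\|\rho)$ over all attempts is thus at most $\delta'N$. By \eqref{eq:pinsker} and the Cauchy--Schwarz inequality, the expected number of successes is at least
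\[
\tfrac15\E Z-\sqrt{2\delta'}\,N\ge\tfrac15\E Z-h.
\]

On the other hand, each attempt involves two terminals, so the sizes of the retired terminals sum to at most $Z/50$. There are therefore at most $e(H')+Z/50\le h+Z/50$ successes. Comparing the two bounds gives $\E Z\le12h$.

At most $2h/a$ terminals of size $a$ are in use at any time. If the process aborts, then for some $a$ at least $4h/a$ terminals of size $a$ have been retired, and so $Z\ge200h$. Hence, with positive probability, the process ends with all edges linked.

\medskip\noindent\textbf{The subdivision.}
Fix such an outcome. For $i=1,2$, extend the revealed part of $z^i$ to a vector in the support of $\mu_i$, and take a corresponding $R_i$-routing. For each edge $e$ of $H'$, its last successful attempt provides one path from each routing. These start at the terminals where the ends of $e$ are placed, and they end at a common vertex. Their total length differs from $\ell_e$ by at most one. It is even, as the terminals lie on one side of the bipartition, so it equals $\ell_e$.

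The paths from the $i$th routing have their colours and internal vertices in $R_i$. Each meeting vertex is an end in both routings, so it lies on no other path of either. Terminals occur only as initial vertices. The chosen paths therefore form, together with the occupied terminals, a rainbow copy of $F$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined the order of $\ex^*(n,F)$ for clique subdivisions $F$ with even paths of length at least $C\log n$, provided that $e(F)\ge\log n\log\log n$. For smaller $F$ our bound exceeds the lower bound by a factor of $O(\log\log n)$, which we were unable to remove.

\begin{question}
Does Theorem~\ref{thm:main} remain true without the term $\log n\log\log n$?
\end{question}

A positive answer would show that $O_t(n\log n)$ edges force a rainbow subdivision of $K_t$, as asked in \cite{JLMY}. In particular, it would settle the problem of Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} on rainbow cycles. In our proof the term comes only from the $\log_2(1/b)$ doublings that take a weight from $b$ to $1$.

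The paths in Theorem~\ref{thm:main} cannot be made much shorter. If $\sum_{i<g}\binom di<2^k$, one can greedily choose $d$ vectors in $\mathbb F_2^k$ of which any $g$ are linearly independent. Their Cayley graph on $n=2^k$ vertices, coloured by generators, has no rainbow cycle of length at most $g$. For $d=O(\log n\log\log n)$ we can take $g=\Omega(\log n/\log\log\log n)$. Since $K_t^\ell$ contains a cycle of length $3\ell$, the condition on the lengths is optimal up to a factor of $O(\log\log\log n)$.

\begin{question}
Let $t\ge3$ be fixed. What is the order of the least even $\ell=\ell(n)$ for which $\ex^*(n,K_t^\ell)=O(n\log n\log\log n)$?
\end{question}

\end{document}
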